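\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{sledst}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CC{({\mathbb C}^\star)}
\def\CP{\mathbb C\mathbb P}

\title[Slightly degenerate BKK: a short proof]{Nondegeneracy upon cancellations: a short proof of slightly degenerate Bernstein--Kouchnirenko--Khovanskii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esterov extended the Bernstein--Kouchnirenko--Khovanskii toolkit to systems of equations that are nondegenerate upon cancellations. His theorem gives their tropical fan and Euler characteristic, and conditions for them to be connected, irreducible or Calabi--Yau. Its proof goes through a separate theory of sch\"on complete intersections, with its own Morse theory on non-compact varieties.

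We prove the whole theorem directly. Each equation extends to a section of a toric line bundle over the closure of the zero locus of the preceding ones, so the formulas follow by adjunction. The Betti numbers are found from the vanishing of the cohomology of an affine variety above its dimension. Singular solutions are allowed, and incremental polytopes need not exist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The BKK toolkit}
Let $T=\CC^n$ be the torus with character lattice $M=\Z^n$, so that $a\in M$ stands for the monomial $x^a$. We fix Laurent polynomials $f=(f_1,\ldots,f_k)$, where $1\leqslant k\leqslant n$, and put
$$S_i:=\{f_1=\cdots=f_i=0\}\subset T,\qquad S:=S_k,\qquad d:=n-k.$$
Zero loci are taken with their scheme structure, and the empty set is deemed to have every codimension. Cohomology has rational coefficients.

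\begin{defin}
1. For a Laurent polynomial $g$ and $l\in M^*$, the {\it degree} $\deg_l g$ is the largest value of $l$ on the exponents of $g$. The terms attaining it form the {\it leading part} $g^l$. For $g=0$ we set both to $0$.

2. A system of equations is {\it regular}, if their differentials are linearly independent at each of its roots in $T$.

3. A polytope $A\subset M\otimes\R$ has the {\it support function} $A(l):=\max_{a\in A}l(a)$. The corner locus of this function is the {\it dual tropical fan} $[A]$.
\end{defin}

When the systems $f_1^l=\cdots=f_k^l=0$ are regular for all $l$, the Newton polytopes of $f$ determine the number of roots, the Euler characteristic and the number of components of $S$ \cite{bernst,kh77,kh78,kh16}. Such results are called the Bernstein--Kouchnirenko--Khovanskii (BKK) toolkit.

\subsection{Nondegeneracy upon cancellations}
Many natural systems fail this assumption, because the leading parts of their equations are dependent.

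\begin{exa}[{cf. \cite[Example 1.3]{eci}}]\label{exacrit}
Take $f_1=g$ and $f_2=x_1\partial g/\partial x_1$. If all terms of $g^l$ have the same degree $b\ne0$ in $x_1$, then $f_2^l=bf_1^l$. Passing from $f_2$ to $f_2-bf_1$ removes these terms and does not change $S$.
\end{exa}

\begin{defin}[\cite{eci}]\label{defnuc}
1. A {\it cancellation} of $f$ is a tuple $\tilde f_i=f_i+\sum_{j<i}c_{ij}f_j$, where the $c_{ij}$ are Laurent polynomials.

2. We call $f$ {\it cancellable}, if every non-zero $l\in M^*$ has a cancellation such that
$$Z_{l,i}:=\{\tilde f_1^{\,l}=\cdots=\tilde f_i^{\,l}=0\}\subset T$$
has codimension $i$ for all $i\leqslant k$. If the cancellations can be chosen so that all these systems are regular, then $f$ is {\it nondegenerate upon cancellations} (NUC).

3. With such cancellations chosen, let $F_i$ be the set of non-zero $l\in M^*$ with $Z_{l,i}\ne\varnothing$; in particular $F_0=M^*\setminus\{0\}$. For $l\in F_{i-1}$, put $m_i(l):=\deg_l\tilde f_i$.
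\end{defin}

\subsection{BKK for NUC complete intersections}

\begin{defin}
1. Lattice polytopes $A_1,\ldots,A_k$ are {\it incremental} for $f$, if $A_i(l)=m_1(l)+\cdots+m_i(l)$ for all $l\in F_{i-1}$. We put $A_0:=\{0\}$.

2. A complete variety is {\it Calabi--Yau}, if it is normal and Gorenstein, and its canonical class is trivial.
\end{defin}

\begin{theor}[{\cite[Theorem 1.11]{eci}; proved in Section \ref{sgeom}}]\label{thmain}
Let $f$ be cancellable, with incremental polytopes $A_i$.

1. The tropical fan of $S$ is $\prod_{i=1}^k([A_i]-[A_{i-1}])$.

\noindent In the remaining parts, let $f$ be NUC.

2. The singular points $p$ of $S$ are isolated. If $\mu_p$ are their Milnor numbers, then
$$\chi(S)=\prod_{i=1}^k\frac{A_i-A_{i-1}}{1+A_i-A_{i-1}}-(-1)^d\sum_p\mu_p.$$

3. Suppose that $k<n$, and that the interior of $A_i$ contains a shifted copy of $A_{i-1}$ for $i=1,\ldots,k$. Then $S$ is connected, and has the same Betti numbers as $T$ in degrees $0,\ldots,d-1$.

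4. Under the same assumptions, $S$ is irreducible or is a singular curve.

5. Suppose that $S$ is smooth, $A_k$ is reflexive, and the $d$-skeleton of the normal fan of $A_k$ contains the tropical fan of $S$. Then the closure of $S$ in the toric variety of $A_k$ is Calabi--Yau.
\end{theor}

We deduce this from Theorem \ref{thgen}, which needs no incremental polytopes and contains the general form of the result, \cite[Theorem 4.12]{eci}.

\begin{rem}
1. The product in Part 2 stands for the degree $n$ component of its power series, with a product of $n$ polytopes read as their lattice mixed volume.

2. Part 2 corrects two signs in \cite[Theorem 1.11]{eci}, where the denominators are printed as $1-A_i+A_{i-1}$ and the Milnor numbers enter with the opposite sign. To check the first sign, take the line $1+x_1+x_2=0$, for which $\chi=-1=-A_1^2$. To check the second, take $(x-1)^2=0$, for which $\chi=1$, $\mu=1$, and $A_1$ has length 2.

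3. The case $i=1$ in Part 3 says that $\dim A_1=n$. It cannot be left out, as the equation $x_1^2=1$ in $\CC^2$ shows.
\end{rem}

\subsection{Earlier proofs}
In \cite{eci}, NUC systems are first identified with Newtonian sch\"on complete intersections. The theorem is then imported from the companion paper \cite{schon}, which develops a Morse theory for the modulus of a meromorphic function on a non-compact variety (Section 3 there) and a recursion for Euler characteristics (Section 4 there). The later accounts \cite{e25,evy} quote these results. For generic engineered systems (see Section \ref{seng}), other methods give parts of the picture: Kaveh, Khovanskii and Spink \cite{kks} obtain transversality and the tropical class from toric vector bundles, and Zhizhin \cite{zh} gives irreducibility conditions over any field.

The proof below uses no result of these papers, and needs neither the Morse theory nor the recursion. It has two main steps.

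{\bf (1) Line bundles.} The function $f_i$ is a section, over the closure of $S_{i-1}$, of a line bundle defined on the whole toric variety (Proposition \ref{propmain}). After that, Khovanskii's computation of the Euler characteristic \cite{kh78} applies as in the nondegenerate case. The possibility of viewing $f_i$ as a section is mentioned, and set aside, in \cite[Section 1.1]{schon}. The underlying computation along boundary divisors appears in \cite[Section 6]{eci}, and the use of adjunction for Part 5 in \cite[Example 1.15]{schon}.

{\bf (2) Betti numbers.} These bundles need not be ample, so the usual Lefschetz theorem does not apply. We realize $S_i$ as a special hyperplane section of $S_{i-1}$. A non-zero class of low degree in $H^*(S_{i-1},S_i)$ stays non-zero near the hyperplane, by affine vanishing. On the other hand, every class dies near the closure of $S_i$, by transversality. These two statements together force the group to vanish. The first of them is the cohomological ``fat hyperplane section'' theorem of \cite[II.1.2]{gm}, and the idea of deriving it from affine vanishing comes from Beilinson \cite[Lemma 3.3]{bei} and Bondarko \cite{bon}.

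Two further lemmas are known, and are included with proofs: the correction by Milnor numbers is a formula of Seade and Suwa \cite{ss}, and the normality of the closure in Part 5 is a form of a theorem of Luxton and Qu \cite{lq}.

\subsection{Structure of the paper}
Section \ref{stool} collects the classical tools. Section \ref{sbundles} carries out step (1). Section \ref{sgeom} proves the theorem, with step (2) in Section \ref{sconn}. Section \ref{seng}, which the proof does not use, checks that the theorem applies to engineered complete intersections.

\section{The classical toolkit}\label{stool}

\subsection{Toric compactifications}\label{storic}
For a fan $\Sigma$ in $M^*\otimes\R$, let $X=X_\Sigma$ be its toric variety. A cone $\sigma\in\Sigma$ gives an affine chart $U_\sigma$, an orbit $O_\sigma$, and a quotient map of tori $\pi_\sigma:T\to O_\sigma$. We identify a ray with its primitive generator $l$, and write $D_l$ for the closure of $O_l$. Signs are chosen so that $x^a$ has a pole of order $l(a)$ along $D_l$.

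Let $X$ be smooth and projective. Then $c(TX)=\prod_l(1+D_l)$ and $K_X=-\sum_lD_l$. A function $m:M^*\to\Z$ that is linear on the cones of $\Sigma$ defines the line bundle $L_m:=\mathcal O(\sum_l m(l)D_l)$, trivialized over $T$. If $m(l)=l(b)$ on $\sigma$, then a function $g$ on $T$, regarded as a section of $L_m$, is written as $x^{-b}g$ in the chart $U_\sigma$. We use the following standard facts.

\smallskip
{\bf (A)} \cite{dp,tev}. Given finitely many irreducible subvarieties $W\subset T$, there is a smooth projective fan $\Sigma$ such that $\overline W\cap O_\sigma$ is empty or has dimension $\dim W-\dim\sigma$, for all $W$ and $\sigma$. We say that $\overline W$ {\it meets the orbits properly}. One can take $\Sigma$ to refine any finitely many given complete fans.

{\bf (B)} \cite{fs}, \cite[Chapter 6]{ms}. Weighting each cone $\sigma$ by the intersection number with $\overline O_\sigma$ identifies $H^*(X)$ with the ring of tropical fans composed of cones of $\Sigma$. The class $c_1(L_m)$ goes to the corner locus $\delta m$. If the closure of an equidimensional $W\subset T$ meets the orbits properly, then its class goes to the tropical fan of $W$. The support of this fan consists of the cones whose orbits meet $\overline W$. The weight of a product of $n$ dual fans of polytopes is their lattice mixed volume.

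{\bf (C)} A local complete intersection is Cohen--Macaulay. Hence it has no embedded components, and regular functions on it extend across closed sets of codimension at least 2.

{\bf (D)} In an irreducible complete variety of positive dimension, the complement of a non-empty affine open set is non-empty and has pure codimension 1.

\subsection{Adjunction with Milnor numbers}
An isolated complete intersection singularity of dimension $e$ has an $(e-2)$-connected link, and its Milnor fiber has Euler characteristic $1+(-1)^e\mu$ \cite{hamm}. Below, a line bundle also denotes its first Chern class.

\begin{lemma}[cf. \cite{ss}]\label{lemeuler}
Let $L_1,\ldots,L_r$ be line bundles on a compact complex $n$-manifold $X$. Let $X=Y_0\supset\cdots\supset Y_r$, where $Y_i$ is the zero scheme of a holomorphic section $s_i$ of $L_i|_{Y_{i-1}}$. If $Y_r$ has codimension $r$ and isolated singularities, then
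$$\chi(Y_r)=\int_X c(TX)\prod_{i=1}^r\frac{L_i}{1+L_i}-(-1)^{n-r}\sum_p\mu_p.$$
\end{lemma}

\begin{proof}
Extend the $s_i$ holomorphically to small open sets of $X$. Glue the extensions by a partition of unity into a smooth section $s$ of $E:=\bigoplus L_i$, holomorphic near the singular points of $Y_r$. Two extensions of $s_i$ differ by a combination of the extensions of $s_1,\ldots,s_{i-1}$. So, locally, $s$ is a tuple of holomorphic equations of $Y_r$ multiplied by a smooth unitriangular matrix. Thus $\{s=0\}=Y_r$, and $ds$ is $\C$-linear and surjective at the smooth points of $Y_r$.

Near each singular point replace $s$ by $s-\beta\varepsilon$, where $\beta$ is a cutoff function equal to 1 on a Milnor ball, and $\varepsilon$ is a small regular value. The new zero set is a manifold $Y^\varepsilon$, in which Milnor fibers replace contractible neighborhoods of the singular points. Hence $\chi(Y^\varepsilon)=\chi(Y_r)+(-1)^{n-r}\sum\mu_p$.

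Along $Y^\varepsilon$, the differential of the new section is a $\C$-linear surjection, except on the support of $d\beta$, where it tends to one as $\varepsilon\to0$. So it is homotopic to its $\C$-linear part through surjections. Therefore the oriented bundle $TY^\varepsilon$ is isomorphic to a complex bundle with Chern class $c(TX)/c(E)$. Since $Y^\varepsilon$ is dual to $c_r(E)$, its Euler number is $\int_Xc(TX)c_r(E)/c(E)$.
\end{proof}

\subsection{Affine vanishing}
An affine variety of dimension $e$ has no cohomology in degrees above $e$. See \cite{dimca} for this theorem, and for Verdier duality and proper base change. We need the following dual form.

\begin{lemma}\label{lemartin}
Let $\varphi:U\to\C^r$ be a locally closed embedding of a local complete intersection of pure dimension $e>0$ with isolated singularities. Then $H^j_c(\C^r,R\varphi_*\Q)=0$ for $j<e$.
\end{lemma}

\begin{proof}
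If $U$ is smooth, this group is Verdier dual to $H^{2e-j}(\overline U,\overline U\setminus U)$, with the closure taken in $\C^r$. The latter group vanishes, because $\overline U$ is affine of dimension $e$, and $\overline U\setminus U$ is affine of smaller dimension. In general, our group stands in an exact sequence between $\bigoplus_pH^j(U,U\setminus p)$, summed over the singular points, and the same group for the smooth part of $U$. The summands vanish for $j<e$, because the links are $(e-2)$-connected.
\end{proof}

\section{Cancellable equations are sections of line bundles}\label{sbundles}

Let $f$ be cancellable. Choose $\Sigma$ as in (A) for the components of all the $S_i$. Let $\bar m_i:M^*\to\Z$ be any function that is linear on the cones of $\Sigma$ and agrees with $m_i$ at those ray generators that belong to $F_{i-1}$. It exists because $\Sigma$ is smooth. Put $L_i:=L_{\bar m_i}$.

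\begin{utver}\label{propmain}
There are subschemes $X=Y_0\supset Y_1\supset\cdots\supset Y_k$ with the following properties.

1. The function $f_i|_{S_{i-1}}$ extends to a regular section $s_i$ of $L_i|_{Y_{i-1}}$ with zero scheme $Y_i$. This scheme has codimension $i$, and as a set it is the closure of $S_i$.

2. If a non-zero $l\in M^*$ lies in the relative interior of $\sigma\in\Sigma$, then $Z_{l,i}=\pi_\sigma^{-1}(Y_i\cap O_\sigma)$ as schemes.

3. We have $\bar m_i=m_i$ on the whole of $F_{i-1}$.
\end{utver}

\begin{proof}
For $l$ and $\sigma$ as in Part 2, let $t^l$ be the one-parameter subgroup of $T$ given by $l$. The map $(x,t)\mapsto t^{-l}x$ extends to $\lambda_l:T\times\C\to U_\sigma$, which equals $\pi_\sigma$ at $t=0$. With the cancellation $\tilde f$ chosen for $l$, the functions
$$G_j(x,t):=t^{\deg_l\tilde f_j}\,\tilde f_j(t^{-l}x)$$
are regular on $T\times\C$, and $G_j(x,0)=\tilde f_j^{\,l}(x)$. So Part 2 is the restriction to $t=0$ of the equality of schemes
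$$\lambda_l^{-1}(Y_i)=\{G_1=\cdots=G_i=0\}.\eqno{(*)}$$
We prove Part 1, Part 3 and $(*)$ by induction on $i$. By the induction hypothesis, $Y:=Y_{i-1}$ is a local complete intersection of dimension $n-i+1>0$, and it meets the orbits properly.

{\bf I. Rays.} Let $l$ be a ray of $\Sigma$. If $l\notin F_{i-1}$, then $Y$ misses $O_l$. Otherwise take $b\in M$ with $l(b)=m_i(l)$. On $S_{i-1}$ we have $x^{-b}f_i=x^{-b}\tilde f_i$. The right hand side is regular on $U_l=T\cup O_l$, and restricts to $O_l$ as $x^{-b}\tilde f_i^{\,l}$. This restriction vanishes on no component of $Y\cap O_l$, because $\codim Z_{l,i}=i$.

The smaller orbits meet $Y$ in codimension at least 2. By (C), $f_i$ therefore extends to a section $s_i$ over all of $Y$, and $s_i$ vanishes on no component of the divisor $Y\setminus T$. By (D), it vanishes on no component of $Y$ either. So its zero scheme $Y_i$ has pure codimension $i$ and no component outside $T$. This proves Part 1. By the choice of $\Sigma$, it also shows that $Y_i$ meets the orbits properly.

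{\bf II. Arbitrary $l$.} Over $t\ne0$ the equality $(*)$ is clear, since a cancellation does not change the ideal of $S_i$. This is enough if $Z_{l,i-1}=\varnothing$, so let $l\in F_{i-1}$. The scheme
$$\mathcal Y:=\lambda_l^{-1}(Y)=\{G_1=\cdots=G_{i-1}=0\}$$
is a complete intersection, and its fiber $Z_{l,i-1}$ over $t=0$ has codimension 1 in it. By (C), $t$ is not a zero divisor on $\mathcal Y$.

Up to a monomial in $x$, the pullback of $s_i$ is a regular function $G$ on $\mathcal Y$. Over $t\ne0$ we have, on $\mathcal Y$,
$$G=t^{\bar m_i(l)}f_i(t^{-l}x),\qquad G_i=t^{m_i(l)}f_i(t^{-l}x).$$
So one of these two functions equals the other times $t^{|\bar m_i(l)-m_i(l)|}$. But neither vanishes on the whole fiber $Z_{l,i-1}$. For $G_i$ this holds because $\codim Z_{l,i}=i$, and for $G$ because $Y_i$ meets $O_\sigma$ properly. Hence $\bar m_i(l)=m_i(l)$ and $G=G_i$, which gives Part 3 and $(*)$.
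\end{proof}

Step II applies to any cancellation allowed by Definition \ref{defnuc}, so $F_i$ and $m_i$ do not depend on the choice of cancellations. From now on we write $m_i$ for its extension $\bar m_i$.

\begin{sledst}\label{corsmooth}
Let $f$ be NUC, and $y\in Y_i\setminus T$. Then local extensions of $s_1,\ldots,s_i$, together with the equations of the divisors $D_l\ni y$, are part of a coordinate system on $X$ at $y$. The singular points of $Y_i$ are finitely many, and lie in $T$.
\end{sledst}

\begin{proof}
Let $y\in O_\sigma$. Since $Z_{l,i}$ is smooth of codimension $i$, so is $Y_i\cap O_\sigma$ in $O_\sigma$, by Proposition \ref{propmain}.2. Hence $ds_1,\ldots,ds_i$ are independent on $T_yO_\sigma$, which is the first claim. The singular locus of $Y_i$ is then a projective set inside the affine variety $T$, so it is finite.
\end{proof}

\section{Geometry of NUC complete intersections}\label{sgeom}

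\subsection{The general theorem}
Define the {\it Newton polyhedra} of $f$ as
$$N_i:=\{a\in M\otimes\R\mid l(a)\leqslant m_i(l)\mbox{ for all }l\in F_{i-1}\}.$$

\begin{theor}\label{thgen}
1. If $f$ is cancellable, then the tropical fan of $S$ is $\delta m_1\cdots\delta m_k$, and $F_k$ is the set of non-zero lattice points of its support.

\noindent In the remaining parts, let $f$ be NUC.

2. The singularities of $S$ are isolated. Reading a sum of tropical fans as the weight of its $0$-dimensional component, we have
$$\chi(S)=\prod_{i=1}^k\frac{\delta m_i}{1+\delta m_i}-(-1)^d\sum_p\mu_p.$$

3. If all the $N_i$ have dimension $n$, and $k<n$, then $H^j(T)\to H^j(S)$ is bijective for $j<d$ and injective for $j=d$. In particular, $S$ is connected.

4. Under the same assumptions, $S$ is irreducible or is a singular curve.

5. Let $S$ be smooth, and let $\Delta$ be a complete fan whose $d$-skeleton contains $F_k$. Suppose that $m_1+\cdots+m_k=1$ at those primitive generators of rays of $\Delta$ that belong to $F_k$. Then the closure of $S$ in $X_\Delta$ is Calabi--Yau.
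\end{theor}

\begin{rem}
1. In \cite[Theorem 4.12]{eci}, the product in Part 2 is written as $\frac{\delta^n}{n!}\prod_i\frac{m_i}{1+m_i}$. This is another expression for the same number, see \cite[Remark 1.18]{schon}.

2. The Calabi--Yau condition there asks that the tropical fan be a union of cones of the normal fan of a polytope with support function $\sum m_i$ on these cones, each cone being generated as a semigroup by points with $\sum m_i=1$. This implies the condition of Part 5, since a generating set contains the primitive vectors of the rays.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $\Sigma$ refine the normal fans of all the $A_i$, take $\bar m_i(l)=A_i(l)-A_{i-1}(l)$, and apply Theorem \ref{thgen}. If $a+A_{i-1}$ lies in the interior of $A_i$, then $N_i$ contains a neighborhood of $a$. If $A_k$ is reflexive, we may multiply $f_k$ by a monomial so that the interior lattice point of $A_k$ becomes $0$. Then $\sum m_i(l)=A_k(l)=1$ at all ray generators of the normal fan $\Delta$ of $A_k$.
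\end{proof}

The rest of this section proves Theorem \ref{thgen}.

\subsection{The tropical fan and the Euler characteristic}
By Proposition \ref{propmain}.1, the class of $Y_k$ is $L_1\cdots L_k$. Part 1 now follows from (B) and Proposition \ref{propmain}.2.

The singularities in Part 2 are isolated by Corollary \ref{corsmooth}. For a set $I$ of rays, put $D_I:=\bigcap_{l\in I}D_l$, with $D_\varnothing=X$. If $I\ne\varnothing$, then $Y_k\cap D_I$ is smooth of codimension $k+|I|$ by the same corollary. Apply Lemma \ref{lemeuler} to every $Y_k\cap D_I$, continuing the flag $Y_\bullet$ by the divisors $D_l$, $l\in I$. Inclusion--exclusion gives
\begin{align*}
\chi(S)&=\sum_I(-1)^{|I|}\chi(Y_k\cap D_I)\\
&=\int_Xc(TX)\prod_l\Bigl(1-\frac{D_l}{1+D_l}\Bigr)\prod_{i=1}^k\frac{L_i}{1+L_i}-(-1)^d\sum_p\mu_p.
\end{align*}
The product over $l$ equals $1/c(TX)$, so Part 2 follows from (B).\hfill$\square$

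\subsection{Connectedness and irreducibility}\label{sconn}
Fix $i\leqslant k$, and put $e:=n-i+1$ and $U:=S_{i-1}\setminus S_i$. We prove that
$$H^j(S_{i-1},S_i)=0\quad\mbox{for }j<e.\eqno{(**)}$$
Since $e>d$ for every $i$, the exact sequences of triples then give $H^j(T,S)=0$ for $j\leqslant d$, which is Part 3.

As $N_i$ has interior points, for a large integer $q$ the polyhedron $qN_i$ contains the exponents of $n+1$ monomials of the form $x^a,x^ax_1,\ldots,x^ax_n$. The map
$$\varphi:=(f_i^q:x^a:x^ax_1:\cdots:x^ax_n):\ S_{i-1}\to\CP^{n+1}$$
is a locally closed embedding, with the graph of $f_i^q/x^a$ as its image. The preimage of the first coordinate hyperplane $\Pi$ is the set $S_i$.

Let $\Gamma$ be the closure of the graph of $\varphi$ in $Y_{i-1}\times\CP^{n+1}$, with projections $p_1$ and $p_2$. Put
$$B_1:=p_1^{-1}(Y_i),\qquad B_2:=p_2^{-1}(\Pi).$$
Let $\mathcal F$ be the sheaf $\Q_U$ extended by zero to $S_{i-1}$, and let $K$ be its derived direct image under $S_{i-1}\hookrightarrow\Gamma$. Thus $H^j(\Gamma,K)=H^j(S_{i-1},S_i)$.

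\smallskip
{\bf I.} {\it We have $B_2\subset B_1$.} For a lattice point $b\in qN_i$, the section $x^b$ of $L_i^{\otimes q}$ can have poles only along divisors $D_l$ with $l\notin F_{i-1}$. Such a divisor misses $Y_{i-1}$: otherwise their intersection would have codimension 1 in $Y_{i-1}$, and so would meet $O_l$. Hence $x^b/f_i^q$ is regular on $Y_{i-1}\setminus Y_i$. So $\varphi$ extends regularly to this set, with values outside $\Pi$.

\smallskip
{\bf II.} {\it We have $H^*(B_1,K)=0$.} By proper base change, it is enough to check that $Rp_{1*}K$ has zero stalk at every $y\in Y_i$. This complex is the derived direct image of $\mathcal F$ under $S_{i-1}\hookrightarrow Y_{i-1}$. For $y\in T$, its stalk is $\mathcal F_y=0$. For $y\notin T$, the stalk is the limit of $H^*(P\cap S_{i-1},P\cap S_i)$ over small polydiscs $P\subset Y_{i-1}$ around $y$, taken in the coordinates of Corollary \ref{corsmooth}. In these coordinates the pair has the form
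$$\bigl(\{z_1\cdots z_c\ne0\},\ \{z_1\cdots z_c\ne0,\ z_{c+1}=0\}\bigr).$$
Shrinking $z_{c+1}$ retracts the first set onto the second, so the stalk is zero.

\smallskip
{\bf III.} {\it The restriction $H^j(\Gamma,K)\to H^j(B_2,K)$ is injective for $j<e$.} Its kernel is the image of $H^j_c(\Gamma\setminus B_2,K)$. Since $p_2$ is proper and $\CP^{n+1}\setminus\Pi=\C^{n+1}$, this group equals $H^j_c(\C^{n+1},R(\varphi|_U)_*\Q)$. It vanishes by Lemma \ref{lemartin}.

\smallskip
By I, the injection in III factors through the zero group in II. This proves $(**)$ and Part 3.

For Part 4, note that $S$ is normal if it is smooth, and also if $d\geqslant2$, by Serre's criterion. A connected normal variety is irreducible.\hfill$\square$

\subsection{The Calabi--Yau property}
In the setting of Part 5, let $\Sigma$ refine $\Delta$, and let $\rho:X\to X_\Delta$ be the resulting map. The variety $Y_k$ is smooth, and the closure of $S$ in $X_\Delta$ is $\overline S=\rho(Y_k)$. The next lemma follows the ideas of \cite[Theorem 1.5]{lq}.

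\begin{lemma}\label{lemnormal}
The variety $\overline S$ meets the orbits of $X_\Delta$ properly, and is locally analytically isomorphic to toric varieties. In particular, it is normal and Cohen--Macaulay.
\end{lemma}

\begin{proof}[Proof of Part 5]
By adjunction, the canonical class of $Y_k$ is the restriction of
$$K_X+L_1+\cdots+L_k=\sum\nolimits_l\bigl(m_1(l)+\cdots+m_k(l)-1\bigr)D_l.$$
The map $\rho$ is an isomorphism over the orbits of $X_\Delta$ of codimension at most 1. On this open set only the rays $l$ of $\Delta$ contribute to the sum. For each of them, either $l\in F_k$ and the coefficient is 0, or $O_l$ misses $Y_k$. By the lemma, the canonical class of $\overline S$ is thus trivial outside a set of codimension at least 2. As $\overline S$ is normal and Cohen--Macaulay, its dualizing sheaf is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemnormal}]
{\bf I.} Let $\sigma\in\Delta$ be a non-zero cone such that the set $Z:=\overline S\cap O_\sigma$ is not empty. By Proposition \ref{propmain}.2, the relative interior of $\sigma$ meets $F_k$, so $\dim\sigma\leqslant d$. By (D), the closure of a component of $Z$ of dimension $r>0$ meets some smaller orbit in dimension $r-1$. Descending induction on $\dim\sigma$ now gives $\dim Z\leqslant d-\dim\sigma$. So $Z$ has codimension at least $k$ in $O:=O_\sigma$.

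{\bf II.} Write $U_\sigma=V\times O$, where $V$ is an affine toric variety with a fixed point. Then $\rho^{-1}(U_\sigma)=\hat V\times O$, where $\hat V\to V$ is proper and birational. The fiber $\Phi\subset\hat V$ over the fixed point is a compact connected union of orbits.

For an orbit $\Omega\subset\Phi$, the variety $Y_k$ meets $\Omega\times O$ transversally, in a subset of $\Omega\times Z$ of pure codimension $k$. By step I, this subset must be the product of $\Omega$ and a smooth union of components of $Z$. Consequently, $Y_k$ is transversal to $\{v\}\times O$ for every $v\in\Phi$.

Transversal intersections persist when $v$ moves a little. So the set of $v\in\Phi$ for which $Y_k\cap(\{v\}\times O)$ contains a given component of $Z$ is open. It is also closed and non-empty, hence equal to $\Phi$. Thus $Y_k\cap(\Phi\times O)=\Phi\times Z$, and $Z$ is smooth of codimension $k$ in $O$.

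{\bf III.} Near $z\in Z$, choose coordinates $(u,w)$ on $O$ such that $Z=\{w=0\}$. By the implicit function theorem and the compactness of $\Phi$, near $\Phi\times\{z\}$ the variety $Y_k$ is the graph of a holomorphic map $w=g(v,u)$, $v\in\hat V$. Since $V$ is normal and $\hat V\to V$ is proper and birational, $g$ descends to a holomorphic map of $(v,u)$ with $v\in V$. Near $z$, the variety $\overline S$ is the graph of this map, so it is locally isomorphic to $V\times\C^{\dim Z}$.
\end{proof}

\section{Engineered complete intersections are NUC}\label{seng}

Let $A\subset M$ be finite, and let $v_1,\ldots,v_k:A\to\C$ be linearly independent. The equations
$$f_i(x):=\sum\nolimits_{a\in A}v_i(a)\,c_a\,x^a=0,\qquad c\in\C^A,$$
define an {\it engineered complete intersection}. This is the main class of examples in \cite{eci}. The NUC property below is Theorem 4.8 there, and polytopes of this form were introduced in \cite{kks}.

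\begin{utver}
For generic $c$, the system $f=0$ is regular and NUC, with incremental polytopes
$$A_i=\conv\{a_1+\cdots+a_i\mid a_s\in A,\ \det\bigl(v_r(a_s)\bigr)_{r,s\leqslant i}\ne0\}.$$
\end{utver}

\begin{proof}
For linearly independent $v_1,\ldots,v_i$, the map $(c,x)\mapsto(f_1,\ldots,f_i)$ is a submersion. By the Bertini--Sard theorem, the corresponding system is regular for generic $c$.

Regard the $v_i$ as Laurent polynomials. Given $l$, choose $\tilde v_i\in v_i+\langle v_1,\ldots,v_{i-1}\rangle$ of the least possible $l$-degree. The leading parts $\tilde v_i^{\,l}$ are linearly independent, since a relation would lower the degree of the last $\tilde v_i$ involved. So the cancelled leading systems are again engineered, and are regular for generic $c$. The choices can be made to depend only on the ordering of $A$ by the values of $l$. Hence finitely many genericity conditions make $f$ NUC.

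The determinants in the statement do not change when $\tilde v$ replaces $v$. If one of them is non-zero, then it has a non-zero term, so $l(a_1+\cdots+a_i)\leqslant\sum_{r\leqslant i}\deg_l\tilde v_r$. Now choose $a_1,\ldots,a_i$ with $\det(\tilde v_r^{\,l}(a_s))\ne0$. For this choice the inequality is an equality, and therefore $\det(\tilde v_r(a_s))=\det(\tilde v_r^{\,l}(a_s))\ne0$. Thus $A_i(l)=\sum_{r\leqslant i}\deg_l\tilde v_r$.
\end{proof}

\begin{exa}
In Example \ref{exacrit}, let $g$ be generic with support $A$, on which the first coordinate is not constant. Then $A_1=\conv A$, and $A_2$ is the convex hull of the sums of two points of $A$ with different first coordinates. If $A$ is the unit square, then $A_2=\{1\}\times[0,2]$, and Theorem \ref{thmain} correctly gives $A_1A_2-A_1^2=0$ roots. The mixed area of the Newton polygons of the two equations is 1.
\end{exa}

\begin{thebibliography}{EVY26}

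\bibitem[Bei87]{bei} A. Beilinson, {\it On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[Ber75]{bernst} D. N. Bernstein, {\it The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[Bo12]{bon} M. Bondarko, {\it A `fat hyperplane section' weak Lefschetz (in arbitrary characteristic), and Barth-type theorems}, arXiv:1203.2595.

\bibitem[DP85]{dp} C. De Concini, C. Procesi, {\it Complete symmetric varieties II}, Adv. Stud. Pure Math. 6 (1985), 481--513.

\bibitem[Di04]{dimca} A. Dimca, {\it Sheaves in topology}, Springer, 2004.

\bibitem[E24a]{schon} A. Esterov, {\it Sch\"on complete intersections}, arXiv:2401.12090.

\bibitem[E24b]{eci} A. Esterov, {\it Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem[E25]{e25} A. Esterov, {\it Engineered complete intersections: eliminating variables and understanding topology}, arXiv:2504.16018.

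\bibitem[EVY26]{evy} A. Esterov, L. Vladimirov, A. Yuran, {\it Whitney fold and cusp for algebraic surfaces, and singularities of discriminants}, arXiv:2609.17448.

\bibitem[FS97]{fs} W. Fulton, B. Sturmfels, {\it Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[GM88]{gm} M. Goresky, R. MacPherson, {\it Stratified Morse theory}, Springer, 1988.

\bibitem[H71]{hamm} H. Hamm, {\it Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

\bibitem[KKS25]{kks} K. Kaveh, A. Khovanskii, H. Spink, {\it Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.

\bibitem[Kh77]{kh77} A. G. Khovanskii, {\it Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem[Kh78]{kh78} A. G. Khovanskii, {\it Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

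\bibitem[Kh16]{kh16} A. G. Khovanskii, {\it Newton polytopes and irreducible components of complete intersections}, Izv. Math. 80 (2016), 263--284.

\bibitem[LQ11]{lq} M. Luxton, Z. Qu, {\it Some results on tropical compactifications}, Trans. Amer. Math. Soc. 363 (2011), 4853--4876; arXiv:0902.2009.

\bibitem[MS15]{ms} D. Maclagan, B. Sturmfels, {\it Introduction to tropical geometry}, Amer. Math. Soc., 2015.

\bibitem[SS98]{ss} J. Seade, T. Suwa, {\it An adjunction formula for local complete intersections}, Internat. J. Math. 9 (1998), 759--768.

\bibitem[T07]{tev} J. Tevelev, {\it Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007), 1087--1104.

\bibitem[Zh24]{zh} A. Zhizhin, {\it Irreducibility of toric complete intersections}, arXiv:2409.00188.

\end{thebibliography}

\end{document}
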